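\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{\textbf{``Safe'' Affirmative Action:\\ The Recruitment Policies That Cannot Backfire}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A committee searches for candidates, evaluates them sequentially, and fills one position. I characterize the affirmative action policies that never reduce minority hiring, whatever the evaluation technology. A policy may enlarge the initial slate, compel evaluations of it, change the arrival of later candidates in any way, subsidize or tax search and evaluation, and pay a hiring bonus. With predetermined acceptance standards, a policy is safe if and only if it consists of a head start for minority candidates on the slate and a nonnegative bonus. The Rooney Rule is therefore safe, while every change to search is unsafe. When the committee sets its own standards and the slate has one minority candidate, only the bonus is safe. Shifting the pool toward minorities nevertheless always works on average across committees' tastes.
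\end{abstract}

\section{Introduction}

An employer who wants to hire more minority candidates has many instruments. It can require that one be interviewed, as the National Football League's Rooney Rule does. It can add names to the slate, broaden or redirect its searches, or subsidize the evaluation of minority candidates. It can also reward the appointment itself. Only the last instrument is ``hard'' affirmative action. The others are ``soft'': they leave the final comparison of candidates alone.

Fershtman and Pavan (2021), henceforth FP, showed that two soft policies can backfire when minority candidates are evaluated with more noise. They exhibit parameters at which expanding search, or tilting it toward minorities, lowers the probability of a minority hire. They suggest that hard policies may be needed if the noise cannot be removed. This leaves the design question open. A university writes one policy for many committees and does not know how each evaluates its candidates. Which policies can it adopt with the assurance that they will do no harm, and can a soft policy of this kind accomplish anything?

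This paper answers both questions. Call a policy \emph{safe} if it lowers the probability of a minority hire in no environment. I allow arbitrary evaluation technologies and a class of policies containing all the instruments above, in any combination.

The first main result concerns committees that, as in FP, apply predetermined acceptance standards. A policy is safe if and only if it has the following form. It adds minority candidates to the initial slate, compels some evaluations of the slate's minority candidates, pays a nonnegative bonus for a minority hire, and \emph{changes nothing else}. I call the first two components a \emph{head start}. The Rooney Rule is equivalent to a head start, so under such standards noisy evaluation cannot make it counterproductive. In contrast, every change to search is unsafe, including one that makes search deliver only minority candidates. So is every subsidy or fee on search or evaluation. No head start or bonus, however large, makes these policies safe.

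The restriction to safe policies need not limit what the university can achieve. If a minority candidate who meets the standard is worth hiring on the spot, head starts bring the probability of a minority hire arbitrarily close to one. Policies acting only on the pool can be powerless in the same environments. With high standards, any noise gap leads the committee to evaluate no minority candidate at all, however many it is shown.

The second main result concerns committees that decide for themselves when a candidate is good enough.\footnote{Index rules are then generally not optimal; see Doval (2018) and Ke and Villas-Boas (2019).} For slates with one minority candidate, as in FP, head starts lose their guarantee and the bonus is the only safe policy. Whether hard affirmative action is needed for a guarantee therefore turns on who sets the standards. Two positive results survive discretion. A shift of search toward minorities works if a category-blind subsidy or fee keeps the value of search constant. And a policy that supplies more minority and fewer non-minority candidates works on average across committees' tastes, exactly as much as a bonus of an explicit size.

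The characterization rests on the distinction between sunk and prospective measures. A head start is over before the committee makes its first decision. Anything that happens later changes the value of searching. If that value falls, the committee may settle for a non-minority candidate it would have passed over. If it rises, the committee may pass over a minority candidate it would have hired. The proof shows that one of these two failures can always be produced.

The closest work is FP and its sequel (Fershtman and Pavan, 2024), which shows that hard affirmative action can also be detrimental. The sufficiency of head starts uses the running minimum of the Gittins index, as in Weber (1992) and Choi, Dai and Kim (2018). It is in the spirit of Gossner, Steiner and Stewart (2021), who show that directing attention to an item raises the probability that it is chosen. The converse statements, which make the characterizations exact, are the main contribution here. Kleinberg and Raghavan (2018), Komiyama and Noda (2020), and Farajollahzadeh et al.\ (2025) study the Rooney Rule in other models. Aminian, Manshadi and Niazadeh (2025) derive optimal search under diversity constraints when the environment is known. My criterion parallels responsiveness in school choice (Kojima, 2012; Do\u{g}an, 2016) and the robust comparisons of Pease and Whitmeyer (2024).

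\section{Model}

\paragraph{Candidates.} There are two categories, $A$ (the minority) and $B$. A category-$j$ candidate is qualified with probability $p^j\in(0,1)$. Hiring her yields $v^j>0$ if she is qualified and $-\ell\le0$ otherwise. Each evaluation produces a signal from a finite set. The law of her sequence of signals depends on her category and qualification and is otherwise arbitrary, so letters, interviews and seminars may differ in what they reveal. Candidates are independent. A candidate's \emph{worth} is the expected payoff from hiring her, given her signals. She is \emph{fresh} if she has never been evaluated.

In each period the committee evaluates one candidate in its pool, searches, or waits. Between periods it may hire, which ends the process. A hire after $T$ periods is discounted by $\delta^T$, with $\delta\in(0,1)$. Write $\rho=(1-\delta)/\delta$. I consider two regimes.
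\begin{itemize}
\item \emph{Predetermined standards.} A category-$j$ candidate becomes \emph{eligible} when her probability of being qualified first reaches $\bar P^j>p^j$. Further evaluations of her are uninformative. Only eligible candidates can be hired.\footnote{In FP, $\ell=0$, signals are binary and i.i.d., and an eligible candidate is hired automatically. I let the committee postpone the hire, as in the auxiliary problem through which FP derive their indices.}
\item \emph{Discretion.} Any candidate in the pool can be hired at any time.
\end{itemize}
In both, a candidate of either category has a positive probability of becoming hireable with positive worth.

An \emph{environment} consists of $\delta$, $\ell$, and each category's prior, value, standard and signals. It is \emph{favorable} if $v^A>v^B$, $p^A>p^B$ and $\bar P^A<\bar P^B$, and $A$ is noisier: for every $t$, the first $t$ signals about an $A$-candidate are a Blackwell garbling of the first $t$ about a $B$-candidate, strictly so for some $t$. In a favorable environment, noise is the minority's only handicap.

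\paragraph{Policies.} Under the \emph{status quo}, the initial pool, or \emph{slate}, has $n^A\ge1$ and $n^B\ge1$ fresh candidates. Each search independently brings one $j$-candidate with probability $\mu^j>0$, and nobody with probability $1-\mu^A-\mu^B$. These four numbers are fixed throughout. A \emph{policy} has three components.
\begin{enumerate}
\item \emph{A slate rule.} It adds finitely many candidates of either category to the slate. It also assigns each slate candidate a finite number of compulsory evaluations, carried out before the committee's first decision. These numbers may be random, and their realization $h_0$ is announced.
\item \emph{An arrival process.} The $k$-th search brings a finite batch of candidates. The sequence of batches has an arbitrary law given $h_0$, and is independent of qualifications and signals.
\item \emph{Payments.} The committee receives $c^S$ per search and $c^j$ per evaluation of a $j$-candidate, discounted like other payoffs. It also receives a bonus with present value $b$ if it hires an $A$-candidate. All four amounts may have either sign.
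\end{enumerate}
The first two components form a \emph{head start} if, almost surely, only $A$-candidates are added, only $A$-candidates have compulsory evaluations, and the arrival process given $h_0$ is that of the status quo. The status quo itself is the null head start.

The committee knows the environment and the policy, and chooses a recruitment rule to maximize its expected payoff. Let $\Gamma^A$ be the probability that it hires an $A$-candidate, with ties resolved in the minority's favor.\footnote{Formally, $\Gamma^A$ is the largest limit point of this probability along sequences of rules whose payoffs approach the supremum.} Let $\Gamma_0^A$ be the same probability under the status quo. A policy \emph{backfires} in an environment if $\Gamma^A<\Gamma^A_0$. It is \emph{safe} if it backfires in no environment.

\section{Predetermined Standards}

\subsection{Preliminaries}

Let $\Phi(z,m)$ be the value of a pool in state $z$ when search is unavailable but the committee can stop at any time and collect $m\ge0$. Let $U^j(m)=\Phi(\{\text{one fresh $j$-candidate}\},m)-m$, and write $u^j=U^j(0)>0$. Each $U^j$ is continuous and nonincreasing, so there is a unique $s>0$ with
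\begin{equation}\label{s}
\rho s=\mu^AU^A(s)+\mu^BU^B(s).
\end{equation}
I call $s$ the \emph{value of search}. The following lemma holds in both regimes.\footnote{That stationary search amounts to replacement is familiar from Bergemann and V\"alim\"aki (2001) and Fershtman and Pavan (2024). The appendix gives a direct proof that covers discretion.}

\begin{lem}\label{L1}
With status-quo arrivals and no payments, the value of a pool $z$ is $\Phi(z,s)$, and search is suboptimal whenever $\Phi(z,s)>s$. The following rule is optimal. Solve the problem defining $\Phi(z,s)$. When that solution calls for collecting $s$, discard the pool, search, and treat each arrival in the same way.
\end{lem}

Under predetermined standards, a candidate's \emph{index} is her worth if she is eligible. Otherwise it is the smallest $m\geq0$ at which collecting $m$ at once is optimal when she is alone in the pool. The index of search is $s$.

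\begin{lem}\label{L2}
With predetermined standards, status-quo arrivals and no payments, a rule is optimal if and only if it almost surely always selects an alternative with the highest index. Selecting an eligible candidate means hiring her.
\end{lem}

\subsection{Safe policies}

\begin{thm}\label{T1}
Under predetermined standards, a policy is safe if and only if its slate rule and arrival process form a head start, $c^S=c^A=c^B=0$, and $b\ge0$. Every other policy backfires in some favorable environment with $\ell=0$.
\end{thm}

Sufficiency holds realization by realization. Slate candidates compete through the lowest value their index takes on the way to eligibility. A compulsory evaluation carries a minority candidate past early setbacks, so it can only raise her lowest value. An additional minority candidate can only raise the best such value in her category. Neither affects the value of search.

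Necessity comes from two opposite tests. Suppose that, after some history, the policy makes search less productive for one of the categories. There is then an environment in which the committee stops searching at that history and settles for a non-minority candidate, whereas under the status quo it would almost certainly have gone on to hire a minority one. A safe policy must therefore supply, after every history, at least what the status quo supplies. Now suppose it sometimes supplies more. There is then an environment in which the committee passes over an acceptable minority candidate in order to search, which gives further non-minority candidates a chance. Only the status-quo arrival process passes both tests.

Two consequences deserve separate statements. By the \emph{Rooney Rule} I mean the requirement that nobody be hired until some $A$-candidate has been evaluated, at a time of the committee's choosing.

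\begin{cor}\label{C1}
Under predetermined standards, the Rooney Rule backfires in no environment.
\end{cor}

\begin{cor}\label{C2}
Consider any policy that only replaces $(\mu^A,\mu^B)$ by $(\hat\mu^A,\hat\mu^B)$ with $\hat\mu^B<\mu^B$. For every $\varepsilon>0$ there is a favorable environment in which $\Gamma_0^A>1-\varepsilon$ and $\Gamma^A<\varepsilon$.
\end{cor}

Corollary \ref{C2} includes $\hat\mu=(1,0)$. Searching only among minorities can turn an almost certain minority hire into an almost certain non-minority one.

\subsection{What safe policies can achieve}

Let $L^j=\log\frac{\bar P^j}{1-\bar P^j}-\log\frac{p^j}{1-p^j}$ be the amount of evidence the standard demands of category $j$.

\begin{prop}\label{P1}
Assume predetermined standards, $\ell=0$ and no payments.

(a) Suppose $\bar P^Av^A>\delta v^B$. Choose $m$ so that an $A$-candidate becomes eligible within $m$ evaluations with probability $\chi>0$. The head start that adds $K$ minority candidates, with $m$ compulsory evaluations each, yields $\Gamma^A\ge1-(1-\chi)^K$.

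(b) Suppose signals are i.i.d., binary, informative and inconclusive, and $A$ is noisier. Fix these signals, $\delta$, the priors, the values, and $\underline\mu>0$. There exist $\kappa<1$ and $\bar L$ such that the following holds whenever $L^B\ge\bar L$ and $L^A\ge\kappa L^B$. If a policy has no compulsory evaluations, and each search brings a $B$-candidate with conditional probability at least $\underline\mu$, then no $A$-candidate is ever evaluated and $\Gamma^A=0$.
\end{prop}

The two parts can hold at once. Part (b) allows minority candidates to be arbitrarily numerous, more valuable, more often qualified, and held to a lower standard. Verifying one of them simply takes longer than finding and verifying a non-minority candidate.\footnote{Cornell and Welch (1996) obtain a related dominance of the better-screened group when the number of applicants is large.} Compulsory evaluation removes the obstacle, because its cost is sunk when the committee chooses.

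\section{Discretionary Standards}

With discretion, a candidate can also serve as a fallback while others are evaluated. This creates a complementarity among candidates.

\begin{thm}\label{T2}
Under discretion, and with $n^A=1$, a policy is safe if and only if it changes nothing except for a bonus $b\ge0$. Every other policy backfires in some favorable environment.
\end{thm}

A committee with a single promising minority candidate may hire her without further ado. Given a second, it can afford to evaluate one while keeping the other in reserve. If both disappoint, it turns to a non-minority candidate whom it would otherwise never have considered. A compulsory evaluation can have the same effect.

Soft policies are thus not guaranteed to work under discretion. The next two results, valid in both regimes and for every slate, show what remains true.

\begin{prop}\label{P2}
Replace $\mu$ by a strictly positive $\hat\mu$ with $\hat\mu^A/\hat\mu^B\ge\mu^A/\mu^B$, and pay $c^S=\delta\sum_j(\mu^j-\hat\mu^j)U^j(s)$ per search. The committee's payoff is unchanged. Any rule of the form in Lemma \ref{L1} remains optimal, and hires an $A$-candidate with weakly higher probability than before.
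\end{prop}

A tilt of search can therefore backfire only through its effect on the value of search, and a category-blind instrument can neutralize that effect. This is consistent with Theorem \ref{T2}, because the required payment depends on the environment.

For the last result, reinterpret $b$ as the committee's own taste for a minority hire, and let $\bar v=\max\{v^A,v^B\}$. For $b\ge\bar v$ it is optimal to hire a minority candidate for sure, and for $b\le-\bar v$ never to do so. The interval $[-\bar v,\bar v]$ thus spans all relevant tastes.

\begin{prop}\label{P3}
Consider two supplies of candidates, without compulsory evaluations or per-action payments. In each, the slate and the batches are independent, and infinitely many $A$-candidates arrive almost surely. Suppose the second can be coupled with the first so that its slate and each of its batches have weakly more $A$- and weakly fewer $B$-candidates. Mark the second by a hat, and let $V^j$ be the committee's value when $b=0$ and only category $j$ can be hired. Then
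\[
\int_{-\bar v}^{\bar v}\big[\hat\Gamma^A(b)-\Gamma^A(b)\big]\,db\;=\;\Delta:=(\hat V^A-V^A)+(V^B-\hat V^B)\;\ge\;0 .
\]
If the supply of $B$-candidates is unchanged, the integral from $-\bar v$ up to any taste is also nonnegative.
\end{prop}

Integrated over all real tastes, a bonus of size $\Delta$ raises minority hiring by exactly $\Delta$ as well. So $\Delta$ is the rate of exchange between the soft policy and the hard one. Its two terms are computed within each category separately, so their signs do not depend on the noise gap. Harm to minority candidates at some tastes is always offset by gains at others. The proof uses the familiar fact that choice probabilities are derivatives of the value function (Small and Rosen, 1981).

\section{Discussion}

Is hard affirmative action necessary when minority candidates are harder to evaluate? If standards are set in advance, it is not. The university can enlarge the slate and require that its minority members be evaluated at the outset. This never backfires, and it can be made as effective as desired under the condition of Proposition \ref{P1}(a). If a committee facing a single minority candidate is free to set its own standards, then in the class studied here only a bonus carries a guarantee.

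The characterizations have limits. Safety concerns minority hiring and says nothing about a policy's cost. The necessity proofs use evaluations that differ across stages, so more policies may be safe if signals are known to be binary and i.i.d. The class of policies excludes removing candidates from the slate, compelling the evaluation of later arrivals, changing the standards, and nonlinear payments. Finally, for $n^A\ge2$ under discretion, the proof shows that every safe policy has the form in Theorem \ref{T1}, but it does not determine which head starts remain safe.

\appendix
\section{Proofs}

Call a rule \emph{undistorted} if it is optimal when the policy's payments are set to zero. The following lemma, proved in Appendix B, reduces the analysis to such rules. To \emph{scale} an environment is to multiply $(v^A,v^B,\ell)$ by a constant. Scaling preserves favorability and $\Gamma_0^A$.

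\begin{lem}\label{L3}
Fix an environment and a policy.

(a) Undistorted rules exist. Such a rule hires almost surely on the event that its continuation value, excluding payments, stays above a positive constant until a hire is made.

(b) If every undistorted rule hires a $B$-candidate with probability greater than $x$, then $\Gamma^A<1-x$ once the environment is scaled up enough. Without payments, no scaling is needed.

(c) Suppose every undistorted rule hires almost surely. Then in (b) it suffices to consider the undistorted rules that maximize expected payments among undistorted rules. Without payments, $\Gamma^A$ is the largest probability with which an optimal rule hires an $A$-candidate.
\end{lem}

With status-quo arrivals the continuation value is always at least $s>0$, so (c) applies.

\bigskip
\noindent\textbf{Proof of Theorem \ref{T1}: sufficiency.} Suppose first that $b=0$. Draw in advance all arrivals and every candidate's signals. Let $W_i$ be the lowest value of candidate $i$'s index, from the end of her compulsory evaluations until she is eligible. Set $W_i=0$ if she never becomes eligible. In that case her index tends to zero almost surely, because her conditional probability of becoming eligible does. Let $M^j$ be the largest $W_i$ among the slate's $j$-candidates. Call a later arrival \emph{decisive} if she is an $A$-candidate with $W_i\ge s$ or a $B$-candidate with $W_i>s$. Define the event
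\[
G=\{M^A\ge\max(M^B,s)\}\;\cup\;\{M^B\le s\text{ and the first decisive arrival is an $A$-candidate}\}.
\]
A candidate's index is never below her $W_i$, and to be hired she must at some point be selected while her index equals $W_i$. We use these two facts together with Lemma \ref{L2}.

Outside $G$, no optimal rule hires an $A$-candidate. Indeed, $M^A<\max(M^B,s)$ rules out the slate's $A$-candidates. If $M^B>s$, search never occurs. Otherwise no search follows the first decisive arrival, who is a $B$-candidate, and all earlier $A$-arrivals have $W_i<s$.

On $G$, the optimal rule that breaks ties in the order $A$, search, $B$ hires an $A$-candidate. On the first part of $G$ it never searches and never hires a slate $B$-candidate. On the second part it never hires a $B$-candidate with $W_i\le s$, and never searches after the first decisive arrival.

Hence $\Gamma^A=\Pr(G)$, both under the status quo and under a head start. A head start leaves $s$, $M^B$ and the arrivals unchanged. It weakly raises $M^A$, since it adds candidates and takes each minimum over fewer dates. So it enlarges $G$.

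Finally, the committee's value is convex in $b$, and $\Gamma^A$ is a subgradient of it. Thus $\Gamma^A$ is nondecreasing in $b$. This last argument holds in both regimes.

\bigskip
\noindent\textbf{Proof of Theorem \ref{T1}: necessity.} In Steps 1--3 we find an environment in which every undistorted rule hires a $B$-candidate with probability greater than $1-\Gamma^A_0$. By Lemma \ref{L3}(b), the policy then backfires after scaling, whatever its payments. Step 4 treats the payments.

The four steps also apply under discretion. In Steps 1 and 2, all information about qualification is conclusive. Under discretion we take $\ell$ so large that only candidates known to be qualified have positive worth, and the two regimes then coincide. Steps 3 and 4 use $\ell=0$ and arguments valid in both regimes. In Steps 1 and 2 the standards are any numbers with $p^A<\bar P^A<\bar P^B<1$.

\medskip
\noindent\emph{Step 1: no $B$-candidate has compulsory evaluations.} Let $\delta=1/2$, $v^A=3/2$, $v^B=1$ and $p^A=1/2$. The first evaluation reveals a $B$-candidate's qualification. It reveals an $A$-candidate's qualification with probability $1/2$, and nothing else is ever learned. We have $s\ge\delta\mu^Au^A$, a bound independent of $p^B$. For small $p^B$, a fresh $B$-candidate's index is therefore below $s$, and $\Gamma_0^A=1$.

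Suppose the policy sometimes compels the evaluation of a $B$-candidate. With positive probability she is found qualified and no slate $A$-candidate is qualified. Hiring her then yields $1$, while any delay yields at most $\delta v^A<1$. So the policy backfires.

\medskip
\noindent\emph{Step 2: search never supplies less than under the status quo.} Let $h$ consist of $h_0$ and the first $k\ge0$ batches, and have positive probability. For $a^A,a^B>0$, define
\[
\lambda=\mu^Aa^A+\mu^Ba^B,\qquad \lambda_h=\E\big[\max\{a^j: \text{batch $k+1$ contains a $j$-candidate}\}\,\big|\,h\big],
\]
where the maximum of the empty set is zero. We show that the policy backfires if $\lambda_h<\lambda$. Fix $0<p^B<p^A<1$ and $\alpha\in(0,1)$, and rescale $(a^A,a^B)$ so that $\lambda_h<p^B<\lambda$. Consider the following environment as $\delta\to0$.
\begin{itemize}
\item $v^B=1$. With probability $\delta a^B/p^B$, a $B$-candidate's qualification is revealed at her first evaluation. Otherwise it is revealed at her fourth.
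\item $v^A=a^A/(\alpha p^A\delta^2)$. An $A$-candidate's first evaluation shows whether she is \emph{assessable}, which has probability $\alpha$. If she is, her qualification is revealed at her fourth evaluation. If not, it is never revealed.
\end{itemize}
These lotteries are independent of qualification, and nothing else is learned. The environment is favorable for small $\delta$, and $u^j=\delta^2a^j+O(\delta^4)$. Let $\bar u=\max_ju^j$. A candidate whose first evaluation starts $t$ periods from now contributes at most $\delta^tu^j$ to the committee's payoff, and at most one first evaluation starts in each period.

\emph{Status quo.} These observations give $\delta^3\lambda\le s\le\delta\bar u/(1-\delta)=O(\delta^3)$. After an inconclusive first evaluation, a $B$-candidate's index is
\[
\frac{\delta^3p^B}{1-\delta^3(1-p^B)}<s .
\]
A $B$-candidate is thus hired only if her first evaluation shows her qualified, which has probability $\delta a^B$. A fresh $A$-candidate's index is at least $u^A>s$, and it keeps rising if she is assessable and qualified. No search occurs after such a candidate has entered the pool. The expected number of $B$-candidates who ever enter is therefore at most $n^B+\mu^B/(\mu^A\alpha p^A)$. Hence $1-\Gamma_0^A=O(\delta)$.

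\emph{Under the policy.} Let $E$ be the event that $h$ occurs, no $A$-candidate in $h$ is assessable, and the first $B$-candidate on the slate is qualified. Its probability is positive and independent of $\delta$. On $E$, the continuation value $V$ is always at least $\delta^3p^B$, because the committee can complete that candidate's evaluation.

Suppose an undistorted rule makes search $k+1$ on $E$. In the next period, its expected payoff from the candidates already present is at most $V$, since the committee could obtain that payoff now by simulating the arrivals. Its expected payoff from new candidates is at most $\delta^2\lambda_h+O(\delta^3)$. Thus $V\le\delta V+\delta^3\lambda_h+O(\delta^4)$. For small $\delta$ this contradicts $V\ge\delta^3p^B$.

So on $E$ the committee sees only candidates in $h$. It hires one of them by Lemma \ref{L3}(a), necessarily a $B$-candidate. Since $\Pr(E)>1-\Gamma^A_0$ for small $\delta$, the policy backfires.

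\medskip
\noindent\emph{Environments for Steps 3 and 4.} Let $y=1/10$, $v^A=2$, $v^B=1$, $\ell=0$, $\bar P^A=y/2$ and $\bar P^B=y$. Only the $d^j$-th evaluation of a $j$-candidate is informative, where $1\le d^B\le d^A\le2$. It makes her worth equal to $w^j>y$ (\emph{high}) with probability $\eta^j$, to $y$ (\emph{medium}) with probability $m^j$, and to $0$ otherwise. The priors are the corresponding means, $p^j=(\eta^jw^j+m^jy)/v^j$. Set $w^B=1$ and impose
\begin{equation}\label{tie}
U^j(y)=\delta^{d^j}\big[y+\eta^j(w^j-y)\big]-y=\frac{\rho y}{\mu^A+\mu^B},\qquad j=A,B.
\end{equation}
By \eqref{s}, $s=y$. We let $\rho\to0$, so that $\eta^j(w^j-y)$ is of exact order $\rho$. There are two variants:
\[
\text{(I)}\quad w^A=3y/2,\ \ m^A=1-2\eta^A,\ \ m^B=0;\qquad\quad
\text{(II)}\quad \eta^A=\alpha,\ \ m^A=0,\ \ m^B=\alpha/4,
\]
where $\alpha\in(0,1)$ is fixed. In both, a candidate is worth less than $y$ before her informative evaluation, and medium and high candidates are eligible.

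Both variants are favorable for small $\rho$. The ranking of the priors is immediate. In (I), the evaluation of $B$ is perfectly revealing. In (II), a qualified candidate never gets worth $0$, and an unqualified one avoids it with higher probability if she belongs to $A$. So $A$'s signal is a garbling of $B$'s.

\emph{Status quo.} By Lemma \ref{L1}, one optimal rule in (I) searches only if all slate $A$-candidates turn out to be worth $0$, and then stops no later than the first $A$-candidate of positive worth. One optimal rule in (II) hires only high candidates. Both rules hire a $B$-candidate only if she is high. Counting the $B$-candidates who enter the pool gives
\begin{equation}\label{sq}
1-\Gamma^A_0\le\eta^B\big(n^B+O(\rho)\big)\ \text{ in (I)},\qquad\quad 1-\Gamma^A_0=O(\rho)\ \text{ in (II)}.
\end{equation}

\medskip
\noindent\emph{Step 3: the policy is a head start.} Apply Step 2 with $(a^A,a^B)$ near $(1,0)$, near $(0,1)$, and equal to $(1,1)$. After every $h$, the next batch must contain an $A$-candidate with probability at least $\mu^A$, a $B$-candidate with probability at least $\mu^B$, and somebody with probability at least $\mu^A+\mu^B$. These are Hall's conditions for \emph{marking} at most one member of each batch, at random, so that a $j$-candidate is marked with conditional probability exactly $\mu^j$. The marked candidates form a copy of the status-quo arrival process.

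Use variant (I) with $d^A=d^B=1$. The marked candidates guarantee a continuation value of $s=y$, so undistorted rules hire almost surely. By \eqref{tie}, $\eta^B>2\rho y$, and hence $\eta^B(1-x)>\rho x$ for all $x\le3y/2$. Evaluating a fresh $B$-candidate first is therefore strictly better than hiring any $A$-candidate at once. It follows that a $B$-candidate is hired whenever a qualified one enters the pool.

Suppose the slate rule adds a $B$-candidate with probability $\xi>0$. Then a $B$-candidate is hired with probability at least
\begin{equation}\label{new}
1-(1-\eta^B)^{n^B}+(\xi-o(1))\,\eta^B=\eta^B\big(n^B+\xi-o(1)\big).
\end{equation}
For small $\rho$ this exceeds the bound in \eqref{sq}, so the policy backfires.

Suppose instead that the arrival process differs from the status quo. Then some $h_0$ of positive probability is followed, with positive probability, by an unmarked arrival. After this $h_0$, consider the rule that ignores the slate, evaluates marked arrivals, and hires only high ones. By \eqref{s} and \eqref{tie}, its value before each search is $y$. It reaches every possible finite sequence of batches with positive probability. Modify it to evaluate the first unmarked arrival as well, before searching again, and to hire her if she is high. This adds $U^j(y)>0$ at that point.

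So after $h_0$ and before the first search, the continuation value exceeds $y$, and only a high candidate can be hired. With probability tending to $\Pr(h_0)$, the realization is $h_0$ and no slate candidate is high. The committee then searches, and its first search brings a qualified $B$-candidate with probability at least $\mu^B\eta^B$. Thus \eqref{new} holds with $\xi=\Pr(h_0)\mu^B$, and the policy backfires. Together with Step 1, this shows that a safe policy is a head start.

\medskip
\noindent\emph{Step 4: payments.} Consider a head start with payments, and fix an $h_0$ of positive probability. Let
\[
\pi=c^S+\mu^Ad^Ac^A+\mu^Bd^Bc^B .
\]
If $(c^S,c^A,c^B)\neq0$, then $\pi\ne0$ for one of the choices $(d^A,d^B)=(1,1),(2,1),(2,2)$. Otherwise $\pi=0$, and it remains to rule out $b<0$.

In either variant, Lemma \ref{L1} and \eqref{tie} determine what undistorted rules do when no slate candidate is high. They first evaluate the whole slate. They then go through cycles, each consisting of a search and the full evaluation of the arrival, and they hire a high arrival at once. Their only freedom is when to settle for a medium candidate. A cycle yields expected payments $\pi+O(\rho)$, valued at its start. By Lemma \ref{L3}(c) and \eqref{sq}, it suffices to show that payment-maximizing undistorted rules hire a $B$-candidate with probability bounded away from zero as $\rho\to0$.

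\emph{Case $\pi>0$.} Use variant (I). Let $N$ be the expected discounted number of searches given $h_0$. Expected payments given $h_0$ are $(\pi+O(\rho))N+O(1)$. The rule that never settles has $N$ of order $1/\rho$, because a cycle lasts at most three periods and produces a high candidate with probability $O(\rho)$. So $N$ is of order at least $1/\rho$ for a payment maximizer too. Each search brings a high $B$-candidate, who is hired, with probability $\mu^B\eta^B$. Given $h_0$, a $B$-candidate is thus hired with probability at least $\mu^B\eta^BN$, which is bounded away from zero.

\emph{Case $\pi<0$, or $\pi=0$ and $b<0$.} Use variant (II), with $\alpha$ so small that $b+\pi/(\mu^A\alpha)<0$. Condition on $h_0$ and on all slate candidates turning out to be worth $0$. This event has probability bounded away from zero. Let $x$ be the conditional probability of hiring an $A$-candidate. Each search brings a high $A$-candidate, who is hired, with probability $\mu^A\alpha$, and no other $A$-candidate is hired. The expected number of searches is therefore $x/(\mu^A\alpha)$.

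That number is dominated by a geometric variable independent of $\rho$, so discounting is uniformly negligible. Payments after the slate's evaluation thus equal $x\,[b+\pi/(\mu^A\alpha)]+o(1)$. Settling for the first medium candidate gives $x\to\mu^A/(\mu^A+\mu^B/4)<1$. A payment maximizer therefore has $x$ bounded away from one. $\hfill\blacksquare$

\bigskip
\noindent\textbf{Proof of Corollary \ref{C1}.} Consider the head start with one compulsory evaluation of a slate $A$-candidate. Every rule under this head start complies with the Rooney Rule. Conversely, a compliant rule can be imitated under the head start as follows. Set aside the result of the compulsory evaluation, and follow the rule one period behind until it first evaluates an $A$-candidate. Use the stored result for that evaluation, exchanging the two candidates' names if they differ. The imitation has now caught up, and nobody has yet been hired, so it earns the same payoff. An optimal rule under the head start is therefore optimal under the Rooney Rule, and Theorem \ref{T1} applies. $\hfill\blacksquare$

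\bigskip
\noindent\textbf{Proof of Corollary \ref{C2}.} Apply Step 2 with $k=0$. When $a^A/a^B$ is small, $\lambda_h=\hat\mu^Aa^A+\hat\mu^Ba^B<\lambda$. Choose $\alpha$ and $p^B$ so that $\Pr(E)=(1-\alpha)^{n^A}p^B>1-\varepsilon$, and then take $\delta$ small. $\hfill\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{P1}.} (a) With probability at least $1-(1-\chi)^K$, some $A$-candidate is eligible when the compulsory evaluations end. Her index is at least $\bar P^Av^A$, while a fresh $B$-candidate's index is at most $\delta v^B$. By Lemma \ref{L2}, no $B$-candidate is then ever evaluated.

(b) Let $X^j$ be the log-likelihood ratio of one signal. Write $\E_H$ and $\E_L$ for expectations given that the candidate is qualified and unqualified, respectively. Define $\gamma^j>0$ by $\delta\,\E_H[e^{\gamma^jX^j}]=1$. We have $\E_H[e^{\gamma X^j}]=\E_L[(e^{X^j})^{1+\gamma}]$, and $r\mapsto r^{1+\gamma}$ is strictly convex. The strict Blackwell ranking therefore gives $\gamma^B<\gamma^A$.

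Let $S_t$ be the sum of $t$ log-likelihood ratios, and $\tau$ the first time that $S_t\ge L^j$. For a qualified candidate, $\delta^te^{\gamma^jS_t}$ is a martingale. It is bounded up to $\tau$ and vanishes in the limit on $\{\tau=\infty\}$. Optional stopping and $u^j=p^jv^j\,\E_H[\delta^\tau]$ give
\[
u^A\le p^Av^Ae^{-\gamma^AL^A},\qquad u^B\ge p^Bv^Be^{-\gamma^B(L^B+\max X^B)}.
\]
Fix $\kappa\in(\gamma^B/\gamma^A,1)$. For large $\bar L$, these bounds imply $u^A/(1-\delta)<\delta\underline\mu u^B$.

The continuation value $V$ is always at least $\delta\underline\mu u^B$. If it were optimal to evaluate a fresh $A$-candidate, then separating the payoff from hiring her from the rest would give $V\le u^A+\delta V$, a contradiction. By Lemma \ref{L3}, a $B$-candidate is hired almost surely and $\Gamma^A=0$. $\hfill\blacksquare$

\bigskip
\noindent\textbf{Proof of Theorem \ref{T2}.} A nonnegative bonus is safe by the convexity argument above. Steps 1--4 show that a safe policy is a head start with such a bonus and no other payments. It remains to rule out head starts that are not null.

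Let $\delta=1/2$, $y=0.9$, $v^B=4$, and let $I\in(y,1)$ be chosen below. One evaluation reveals a $B$-candidate's qualification, and $p^B=I/(4-I)<1/3$. Thus $\delta[4p^B+(1-p^B)x]$ is above $x$ for $x<I$ and below $x$ for $x>I$.

Let $\sigma$ solve $\sigma=\mu^A(1-\sigma)+\mu^BU^B(\sigma)$. Since $U^B(\sigma)\le1-\sigma$, we have $\sigma\le1/2$. The value of $n^B$ fresh $B$-candidates with outside option $\sigma$ is
\[
f=I-[\delta(1-p^B)]^{n^B}(I-\sigma)\le I-0.4\cdot3^{-n^B}.
\]
Take $I$ so close to $y$ that $I+f<2y$, and choose $v^A$ with
\begin{equation}\label{g}
v^A+I+f<6<v^A+2y .
\end{equation}
Set $\ell=v^A+y-3$. An $A$-candidate's first evaluation makes her worth $v^A$, $y$ or $-\ell$, each with probability $1/3$, and later evaluations are uninformative. A fresh $A$-candidate is then worth $1$, and a fresh $B$-candidate has negative worth. Also $4<v^A<6$ and $p^A=(1+\ell)/(v^A+\ell)>1/3$, so the environment is favorable (standards play no role). Since $(v^A+y+\sigma)/6<1$, we have $U^A(\sigma)=1-\sigma$, and so $s=\sigma$.

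\emph{Status quo.} We claim that hiring the fresh $A$-candidate at once is uniquely optimal, by induction on the number of fresh $B$-candidates. Evaluating her yields at most $(v^A+I+f)/6<1$, by \eqref{g}. A qualified $B$-candidate is hired at once, because $\delta v^A<4$. So evaluating a $B$-candidate yields $\delta[4p^B+(1-p^B)]<1$. Search is suboptimal by Lemma \ref{L1}. Hence $\Gamma^A_0=1$.

\emph{Under the head start.} With positive probability, either the slate has at least two $A$-candidates or its only one is compulsorily evaluated. Suppose in addition that every slate $A$-candidate would turn out to be worth $y$, and that every slate $B$-candidate is qualified. On this event, an undistorted rule does none of the following.
\begin{itemize}
\item It does not search, because the pool is worth at least $y>s$.
\item It does not hire an evaluated $A$-candidate. The pool contains a $B$-candidate who is either known to be qualified or fresh, and $I>y$.
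\item It does not hire a fresh $A$-candidate. Another $A$-candidate worth at least $y$ is then present, so evaluating the fresh one first yields at least $(v^A+2y)/6>1$.
\end{itemize}
It therefore hires a $B$-candidate, and the policy backfires by Lemma \ref{L3}(b). $\hfill\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{P2}.} With a payment per search, the proof of Lemma \ref{L1} is unchanged, except that $c^S/\delta$ is added to the right side of \eqref{s}. The stated payment leaves the solution $s$ as it was. The optimal rules for the slate and for each arrival are therefore the same as before. Under these rules, let $x$ be the probability of hiring a slate $A$-candidate, $r$ the probability of searching, and $g^j$ the probability of hiring a $j$-arrival. The probability of a minority hire is
\[
x+r\,\frac{\mu^Ag^A}{\mu^Ag^A+\mu^Bg^B}.
\]
The denominator is positive because $s>0$, and the expression is nondecreasing in $\mu^A/\mu^B$. $\hfill\blacksquare$

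\bigskip
\noindent\textbf{Proof of Proposition \ref{P3}.} Let $V(b)$ be the committee's value. It is convex, with derivative $\Gamma^A(b)$ almost everywhere. Any rule's payoff is at most $V^B+(\bar v+b)\Pr(A\text{ is hired})$, so $V(-\bar v)=V^B$.

Similarly, any rule's payoff is at most $V^A+\bar v\Pr(B\text{ is hired})+b\Pr(A\text{ is hired})$, so $V(\bar v)\le V^A+\bar v$. For the reverse inequality, follow an optimal $A$-only rule for a long time. Then work through new $A$-candidates until one is hireable with positive worth. This hires an $A$-candidate almost surely, at an arbitrarily small loss. Hence
\[
\int_{-\bar v}^{\bar v}\Gamma^A(b)\,db=\bar v+V^A-V^B .
\]
Subtracting the identities for the two supplies gives the formula.

Because the batches are independent, the other category's arrivals carry no information about future $j$-candidates. So $V^j$ depends only on the law of the supply of $j$-candidates. It increases with that supply, since extra candidates can be ignored at random. Thus $\Delta\ge0$. If the supply of $B$-candidates is unchanged, the integral up to $b$ equals $\hat V(b)-V(b)$, which is nonnegative for the same reason. $\hfill\blacksquare$

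\section{Omitted proofs}

\noindent\textbf{Proof of Lemma \ref{L1}.} We first show that adding a fresh $j$-candidate $i$ to a pool $z$ raises $\Phi(z,s)$ by at most $U^j(s)$. Consider a rule that stops at date $T$, and let $w$ be the worth of the candidate hired, if any. Its payoff minus $s$ is
\[
-(1-\delta)s\sum_{t<T}\delta^t+\delta^T(w-s)\mathbf 1\{\text{a candidate is hired}\}.
\]
Assign to $i$ the terms for periods spent evaluating her, and the last term if she is hired. Assign the remaining terms to $z$.

In $i$'s share, read the discounting over periods spent elsewhere as an independent probability $1-\delta$, in each such period, of stopping and collecting $s$. Her share is then the expected payoff, net of $s$, of a randomized rule for $i$ alone that simulates the other candidates. So it is at most $U^j(s)$. Symmetrically, the share of $z$ is at most $\Phi(z,s)-s$.

Searching and then receiving $\Phi(\cdot,s)$ therefore yields at most
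\[
\delta\Big[\Phi(z,s)+\sum_j\mu^jU^j(s)\Big]=\delta\Phi(z,s)+(1-\delta)s\le\Phi(z,s),
\]
and the last inequality is strict if $\Phi(z,s)>s$. The bounded function $\Phi(\cdot,s)$ thus satisfies all the Bellman inequalities of the problem with search, and bounds its value from above. By \eqref{s}, discarding the pool and treating arrivals one at a time yields exactly $s$. The stated rule therefore attains the bound. $\hfill\blacksquare$

\bigskip
\noindent\textbf{Proof of Lemma \ref{L2}.} As in FP, treat an eligible candidate as a bandit arm paying $(1-\delta)$ times her worth in each period she is selected. Treat search as infinitely many identical arms, each consisting of one search followed by the evaluation of whoever arrives. By \eqref{s}, an unused arm of this kind has Gittins index $s$.

In a discounted bandit with bounded rewards and countably many independent arms, finitely many of them distinct at any time, the optimal rules are exactly those that almost surely always select an arm of highest index (Gittins and Jones, 1974; Weber, 1992; Banks and Sundaram, 1992). Recruitment rules are the bandit rules that stay forever with an eligible candidate once she is selected. Doing so is consistent with selecting the highest index, since no index changes thereafter. $\hfill\blacksquare$

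\bigskip
\noindent\textbf{Proof of Lemma \ref{L3}.} There are countably many histories, each with finitely many actions. The set of randomized rules is therefore compact under pointwise convergence. Discounted payoffs and per-action payments are continuous on this set. The probability of hiring from category $j$ is an increasing limit of continuous functions, so it is lower semicontinuous. The two hiring probabilities sum to at most one, so both are continuous at any rule that hires almost surely.

(a) Existence follows from compactness. If the continuation value is at least $w>0$, choose $T$ with $\delta^T\bar v<w/2$. A hire then occurs within $T$ periods with conditional probability at least $w/(2\bar v)$. The conditional Borel--Cantelli lemma gives the claim.

(b) Otherwise there are scale factors $\Lambda_k\to\infty$ and rules $r_k$, within $1/k$ of the optimum, that hire a $B$-candidate with probability at most $x+1/k$. Payments are bounded, so any limit point $r$ of these rules is undistorted. By lower semicontinuity, $r$ hires a $B$-candidate with probability at most $x$, a contradiction. Without payments, take $\Lambda_k=1$.

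(c) The rule $r_k$ is within $1/k$ of every undistorted rule in total payoff, and is no better in payoff excluding payments. Its expected payments are therefore at least theirs minus $1/k$. Expected payments are continuous at $r$, which hires almost surely, so $r$ maximizes them among undistorted rules. The last claim follows from compactness and the same continuity. $\hfill\blacksquare$

\end{document}
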